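\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\n}{\nabla}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RR}{\mathbb R}
\newcommand{\lp}{\lambda_{1,p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Reilly's inequality for the $p$-Laplacian]{The Critical Exponent in Reilly's Inequality for the $p$-Laplacian in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wei proved a Reilly inequality for the $p$-Laplacian on closed $n$-dimensional submanifolds of hyperbolic space when $p\le \frac n2+1$. We show that it fails, with any constant, for every $n\ge2$ and every $p>\frac n2+1$. We also prove a substitute for all $p\geq2$, which is independent of the codimension and has the optimal order when $p<n$.
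\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$, $n\ge2$, be a closed connected manifold immersed in the $N$-dimensional simply connected space form of curvature $c\in\{0,1,-1\}$. Write $V(M)$ for its volume and $H$ for its mean curvature vector, that is, $\frac1n$ times the trace of the second fundamental form. The first nonzero eigenvalue of the Laplacian satisfies
\begin{equation}\label{reilly}
\lambda_1\le \frac n{V(M)}\int_M\big(|H|^2+c\big).
\end{equation}
This is due to Reilly \cite{Re} for $c=0$, and the case $c=1$ follows from it. For $c=-1$, Heintze \cite{Hei} proved the inequality with the maximum in place of the mean, and El Soufi and Ilias \cite{EI92} proved \eqref{reilly}.

For $1<p<\infty$, the first nonzero eigenvalue of the $p$-Laplacian $\operatorname{div}(|\n f|^{p-2}\n f)$ is
\[
\lp=\inf_{f\ \mathrm{nonconstant}}\ \frac{\int_M|\n f|^p}{\min_{\mu\in\RR}\int_M|f-\mu|^p}.
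\]
Du and Mao \cite{DM} estimated $\lp$ when $c=0$ or $1$. Their results imply, for every $p>1$,
\begin{equation}\label{sup}
\lp\le C(n,N,p)\Big(\max_M|H|^2+c\Big)^{p/2}.
\end{equation}
For $c=-1$, Chen and Wei \cite{CW} obtained estimates that imply \eqref{sup} when $1<p\le\frac n2+1$. In particular they proved
\begin{equation}\label{cw}
\lp\le (N+1)^{\frac p2-1}\frac{n^{p/2}}{V(M)}\int_M\big||H|^2-1\big|^{p/2},\qquad 2<p\le\frac n2+1 .
\end{equation}
Related estimates in Cartan--Hadamard manifolds were given by Chen and Gui \cite{CG}.

The restriction on $p$ in \cite{CW} comes from the sign of one gradient term. No restriction is needed for $c\geq 0$, and Matei's bound for $\lp$ by the conformal volume \cite{Ma} holds for all $p\le n$. As far as we know, it has remained open whether \eqref{cw}, or even the weaker bound \eqref{sup}, holds in hyperbolic space for $p>\frac n2+1$. We answer this question in the negative for all such $p$.

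\begin{thm}\label{main}
Let $n\ge2$ and $p>\frac n2+1$. For every $C_0>0$ there is a closed connected orientable immersed submanifold $M^n$ of $\HH^{n+2}$ with
\[
\lp>C_0\max_M\big||H|^2-1\big|^{p/2}.
\]
\end{thm}

Together with \cite{CW}, this determines the range of validity.

\begin{cor}
Let $n\ge2$, $N\ge n+2$ and $p>1$. An inequality of the form \eqref{sup} holds for all closed $n$-dimensional submanifolds of $\HH^N$ if and only if $p\le\frac n2+1$.
\end{cor}

The next estimate holds on both sides of the critical exponent.

\begin{thm}\label{upper}
Let $M^n$ be a closed submanifold of $\HH^N$, $n\ge2$. Let $p\ge2$, $q=\min\{p,\frac n2+1\}$ and $\overline H=\big(V(M)^{-1}\int_M|H|^2\big)^{1/2}$. Then
\begin{equation}\label{new}
\lp\le \frac{(n+p-2)^{p/2}\,(2\overline H)^{p-q}}{V(M)}\int_M\big(|H|^2-1\big)_+^{q/2}.
\end{equation}
\end{thm}

\begin{rem}
For $2<p\le \frac n2+1$ we have $(n+p-2)^{p/2}\le e^{\frac p2-1}n^{p/2}$. So in this range \eqref{new} improves \eqref{cw}, replacing $N+1$ by the number $e$.
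\end{rem}

The exponent $q$ in \eqref{new} cannot be increased when $p<n$. Let $\Lambda_p(\varepsilon)$ be the supremum of $\lp$ over all closed connected $n$-dimensional submanifolds of $\HH^N$ with $|H|^2\le1+\varepsilon$.

\begin{thm}\label{order}
Let $n\ge3$, $N\ge n+2$, $1<p<n$ and $q=\min\{p,\frac n2+1\}$. There is a constant $C=C(n,p)$ such that
\[
C^{-1}\varepsilon^{q/2}\le\Lambda_p(\varepsilon)\le C\varepsilon^{q/2}\qquad\text{for }0<\varepsilon\le1 .
\]
\end{thm}

\begin{rem}
The geodesic sphere with $|H|^2=1+\varepsilon$ has $\lp=\lp(\Sp^n)\varepsilon^{p/2}$. It therefore has the optimal order up to the critical exponent, but not beyond it. For $n\geq3$ our examples are large spheres with many nearly scalar-flat handles, arranged along an expander graph. After rescaling to unit radius, the curvature bound allows about $\tau^{2-n}$ handles with mouths of radius $\tau$. Each has a throat of radius about $\tau^2$, and hence $p$-capacity about $\tau^{2(n-p)}$. The product $\tau^{n+2-2p}$ is unbounded as $\tau\to0$ exactly when $p>\frac n2+1$.
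\end{rem}

\begin{rem}
The examples in Theorem \ref{main} are embedded for $n=2$. For any $n$, a $C^2$-small perturbation makes them embedded in $\HH^{2n+1}$. We do not decide whether \eqref{sup} has a larger range for hypersurfaces, nor do we determine the exact order of $\Lambda_p$ for $p\ge n$.
\end{rem}

\section{Some lemmas}

We write $\Delta=\operatorname{div}\n$. The first lemma is a known conformal identity. See \cite{EI00} and \cite[Lemma 2.3]{CL} for the case $c_2=1$.

\begin{lem}\label{conf}
Suppose that two immersions of $M^n$ into space forms of curvatures $c_1$, $c_2$ differ by a conformal map between open subsets of these spaces. Let $g_1$ and $g_2=e^{2u}g_1$ be the induced metrics, and $H_1$, $H_2$ the mean curvature vectors. Then
\begin{equation}\label{id}
e^{2u}\big(|H_2|^2+c_2\big)=|H_1|^2+c_1-\frac2n\Delta_{g_1}u-\frac{n-2}n|\n u|_{g_1}^2 .
\end{equation}
\end{lem}

\begin{proof}
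Let $R_i$ be the scalar curvature and $\mathring A_i$ the trace-free second fundamental form. The Gauss equation reads $n(n-1)(|H_i|^2+c_i)=R_i+|\mathring A_i|^2$. Now use $e^{2u}|\mathring A_2|^2=|\mathring A_1|^2$ and
$e^{2u}R_2=R_1-2(n-1)\Delta_{g_1} u-(n-1)(n-2)|\n u|_{g_1}^2$.
\end{proof}

Let $X:M^n\to\Sp^{n+1}\subset\RR^{n+2}$ be an immersion, with induced metric $g_0$ and mean curvature vector $H_0$ in the sphere. For $\omega\in C^\infty(M)$ put
\begin{equation}\label{F}
\hat g=e^{2\omega}g_0,\qquad F=1+|H_0|^2-\frac2n\Delta\omega-\frac{n-2}n|\n\omega|^2,
\end{equation}
where derivatives and norms refer to $g_0$. The next lemma realizes a large multiple of $\hat g$, approximately, near the ideal boundary of the Poincar\'e ball $\HH^{n+2}$. It is in the spirit of Epstein's construction of surfaces from conformal metrics \cite{Ep}.

\begin{lem}\label{lift}
Suppose that $K>0$ and a continuous function $d:M\to(0,\pi]$ satisfy
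\begin{equation}\label{scale}
d\,|\n^2X|+d\,|\n\omega|+d^2|\n^2\omega|\le K .
\end{equation}
For $T>0$ put $\rho=Te^\omega$ and $B=\min_M\rho d^2$. There are constants $B_0$ and $C$, depending only on $n$ and $K$, with the following property. If $B\ge B_0$, then $Y=(1-2/\rho)^{1/2}X$ is an immersion into $\HH^{n+2}$, and its induced metric $g$ and mean curvature $H$ satisfy
\begin{equation}\label{liftest}
\tfrac12T^2\hat g\le g\le2T^2\hat g,\qquad \big|\rho^2(|H|^2-1)-F\big|\le C/B .
\end{equation}
\end{lem}

\begin{proof}
Put $\delta=1/\rho$ and $y=(1-2\delta)^{1/2}$, so that $\delta/d^2\le1/B$. For large $B_0$, \eqref{scale} gives
\[
|y-1|+d\,|\n y|+d^2|\n^2y|\le C\delta .
\]
The Euclidean metric induced by $Y=yX$ is $g_1=y^2g_0+dy\otimes dy$. Thus $|g_1-g_0|\le C\delta$ and $|\n g_1|\le C\delta/d$, and $Y$ is an immersion. Since $2/(1-|Y|^2)=\rho$, we have $g=\rho^2g_1$. This proves the first assertion.

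For every function $w$ on $M$,
\[
|\Delta_{g_1}w-\Delta w|\le C\delta\big(|\n^2w|+|\n w|/d\big).
\]
Hence $\Delta_{g_1}\omega$ and $|\n\omega|^2_{g_1}$ differ from $\Delta\omega$ and $|\n\omega|^2$ by at most $C\delta/d^2$. Moreover $|\n Y|\le C$, $|\n^2Y|\le C/d$ and $\Delta X=nH_0-nX$. So the Euclidean mean curvature of $Y$ is
\[
H_1=\frac1n\Delta_{g_1}Y=H_0-\Big(1-\frac{\Delta y}n\Big)X+O(\delta/d).
\]
As $H_0\perp X$ and $|H_0|\le C/d$, we get $|H_1|^2=1+|H_0|^2+O(\delta/d^2)$. Now apply \eqref{id} with $c_1=0$, $c_2=-1$ and $u=\log\rho$.
\end{proof}

The next lemma is a rough form of the standard monotonicity of $p\lp^{1/p}$ in $p$.

\begin{lem}\label{mono}
On a closed connected Riemannian manifold, $\lambda_{1,s}^{1/s}\le\frac{3p}s\lp^{1/p}$ for $1<s<p$.
\end{lem}

\begin{proof}
Let $f$ be smooth and nonconstant with median $0$. Then $w=|f|^{p/s-1}f$ also has median $0$. For $\mu\in\RR$ this gives $|\mu|(V(M)/2)^{1/s}\le\|w-\mu\|_s$, and so $\|w\|_s\le3\|w-\mu\|_s$. By H\"older's inequality,
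\[
\lambda_{1,s}^{1/s}\|f\|_p^{p/s}\le3\|\n w\|_s\le\frac{3p}s\|f\|_p^{p/s-1}\|\n f\|_p .
\]
Since $\min_\mu\|f-\mu\|_p\le\|f\|_p$, the lemma follows.
\end{proof}

Finally we need expander graphs on $\Sp^n$ whose edges are long.

\begin{lem}\label{graph}
Let $\ell>0$ be small, and let $\{x_1,\dots,x_m\}$ be a maximal $\ell$-separated subset of $\Sp^n$. There is a multigraph on $\{1,\dots,m\}$, with edge set $\mathcal E$ and degrees at most $C(n)$, such that $\dist(x_i,x_j)\ge\frac12$ for every edge $\{i,j\}$, and
\begin{equation}\label{exp}
\min_{\mu\in\RR}\sum_i|t_i-\mu|^p\le C(p)\sum_{\{i,j\}\in\mathcal E}|t_i-t_j|^p
\end{equation}
for all $t\in\RR^m$ and $p\ge1$.
\end{lem}

\begin{proof}
By \cite{Bo}, there is $c>0$ such that for every large even $m$ some cubic graph on $m$ vertices has at least $c|S|$ edges leaving each vertex set $S$ with $|S|\le m/2$. Suppose $t$ has median $0$. Integration over its level sets gives \eqref{exp} on this graph, with $p=1$ and $\mu=0$. Applying this to $|t_i|^{p-1}t_i$ and using H\"older's inequality gives \eqref{exp} for all $p$. If $m$ is odd, attach a pendant vertex to the graph on $m-1$ vertices. This only changes the constant.

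There are at most $2m$ edges. For each edge $\{i,j\}$, a volume count gives at least $c(n)m$ indices $k$ such that $x_k$ has distance at least $\frac12$ from both $x_i$ and $x_j$. Treat the edges in turn, choose each time a least used such $k$, and replace $\{i,j\}$ by $\{i,k\}$ and $\{k,j\}$. No index is chosen more than $1+2/c(n)$ times. By the triangle inequality, \eqref{exp} persists with a larger constant.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $c$ and $C$ denote positive constants depending only on $n$ and $p$. We write $a\asymp b$ for $cb\le a\le Cb$.

It suffices to construct closed connected orientable manifolds $M$, with $X$ and $\omega$ as in \eqref{F}, such that
\begin{equation}\label{goal}
|e^{-2\omega}F|\le C\quad\text{and}\quad\lp(M,\hat g)\ \text{is arbitrarily large}.
\end{equation}
Indeed, fix such a triple and apply Lemma \ref{lift} with $d=1$. As $T\to\infty$, the functions $T^2(|H|^2-1)$ converge uniformly to $e^{-2\omega}F$. So for large $T$,
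\[
\big||H|^2-1\big|\le2CT^{-2},\qquad \lp(M,g)\ge cT^{-p}\lp(M,\hat g),
\]
and the theorem follows.

\subsection{The case $n\ge3$}\label{high}
Graphs with good expansion are a familiar source of large eigenvalues; see for instance \cite{CoG}. For the Laplacian on manifolds with many small handles, see \cite{AP}. Our handles are modelled on the Schwarzschild throat.

Take $\ell$, $x_i$ and $\mathcal E$ as in Lemma \ref{graph}. In each ball $B(x_i,\ell/4)\subset\Sp^n$ choose one point for every edge at $i$. Since the degrees are bounded, we can arrange that the set $P$ of all chosen points is $c_0\ell$-separated, with $c_0=c_0(n)>0$. Each edge $e$ then has its own two points $a_e,b_e\in P$, and $\dist(a_e,b_e)\ge\frac14$. Define $\tau$ by
\begin{equation}\label{tau}
\tau^{n-2}=\theta\ell^n ,
\end{equation}
where $\theta=\theta(n)>0$ is fixed in Lemma \ref{factor}. Then $\tau/\ell\to0$ as $\ell\to0$. We always assume that $\ell$ is small.

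Let $\Sigma_0=\Sp^n\setminus\bigcup_{a\in P}B(a,\tau)$. For each edge $e$, let $\Sigma_e$ be a separate copy of $\Sp^n\setminus(B(a_e,\tau)\cup B(b_e,\tau))$. On these pieces let $X$ be the inclusion into the equator $\Sp^n\subset\Sp^{n+1}$. Denote the unit normal of the equator by $\nu$.

Fix a smooth regular curve $(r,z):\RR\to(0,\infty)\times\RR$ with $(r(s),z(s))=(|s|,0)$ for $|s|\ge\frac12$. For $a\in\{a_e,b_e\}$ take a cylinder $Z_a=[-1,1]\times\Sp^{n-1}$, where $\Sp^{n-1}\subset T_a\Sp^n$, and set
\[
X(s,\vartheta)=\exp_a^{\Sp^{n+1}}\big(\tau r(s)\vartheta+\tau z(s)\nu\big).
\]
Glue its end $s=1$ to $\Sigma_0$ and its end $s=-1$ to $\Sigma_e$. The result is a smooth immersion $X:M\to\Sp^{n+1}$ of a closed connected manifold. It is orientable: give every $\Sigma_e$ the orientation opposite to that of $\Sigma_0$.

Extend the coordinate $s$ by $\dist(a,\cdot)/\tau$ on $\Sigma_0$ and by $-\dist(a,\cdot)/\tau$ on $\Sigma_e$. On every fixed range of $s$, the metric $\tau^{-2}g_0$ and the function $\tau^2|H_0|^2$ converge smoothly, as $\ell\to0$, to those of a fixed Euclidean hypersurface of revolution. Put
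\[
d=\dist(\cdot,P)\ \text{on }\Sigma_0,\qquad d=\tau\ \text{on }Z_a,\qquad d=\dist(\cdot,\{a_e,b_e\})\ \text{on }\Sigma_e .
\]
Then $|\n^2X|\le C/d$.

Let $\psi:M\to[0,1]$ be smooth, equal to $1$ on $\Sigma_0$, to $0$ on every $\Sigma_e$, and to a fixed function of $s$ on the cylinders. For $\kappa\in\{0,1\}$ let $v$ be the unique solution of
\begin{equation}\label{pde}
-\frac4{n(n-2)}\Delta v+\big(1+\kappa+|H_0|^2\big)v=\psi\qquad\text{on }M .
\end{equation}
The value $\kappa=1$ is needed only for Theorem \ref{order}. By the maximum principle, $0<v\le1$. We take $\omega=\frac2{n-2}\log v$. Then \eqref{F} becomes
\begin{equation}\label{Fv}
F=\psi/v-\kappa .
\end{equation}

\begin{lem}\label{factor}
For a suitable $\theta=\theta(n)$ and all small $\ell$,
\begin{equation}\label{size}
e^\omega\asymp1\ \text{ on }\Sigma_0\cup\bigcup_aZ_a,\qquad e^\omega\asymp(\tau/d)^2\ \text{ on each }\Sigma_e .
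\end{equation}
Moreover, \eqref{scale} holds with $K=K(n)$.
\end{lem}

\begin{proof}
Let $G$ be the Green function of $-\frac4{n(n-2)}\Delta+1+\kappa$ on $\Sp^n$, multiplied by a constant so that
\[
\dist(a,x)^{2-n}\le G(a,x)\le C_1\dist(a,x)^{2-n}.
\]
Put $w_a=\tau^{n-2}G(a,\cdot)$. Recall that $H_0=0$ on $\Sigma_0$ and on each $\Sigma_e$. The function $(1-\sum_{a\in P}w_a)/(1+\kappa)$ solves \eqref{pde} on $\Sigma_0$ and is nonpositive on $\partial\Sigma_0$. It is therefore a lower bound for $v$ there.

Let $x\in\Sigma_0$, and let $a$ be a nearest point of $P$. For $b\in P\setminus\{a\}$, the balls $B(b,c_0\ell/2)$ are disjoint, and $\dist(x,\cdot)\le2\dist(x,b)$ on each of them. Hence
\[
\sum_{b\ne a}w_b(x)\le C\tau^{n-2}\ell^{-n}\int_{\Sp^n}\dist(x,\cdot)^{2-n}\le C\theta .
\]
Fix $\theta$ with $C\theta\le\frac14$, and fix $R\ge2$ with $C_1R^{2-n}\le\frac14$. Then $v\ge\frac14$ on $\Sigma_0\cap\{d\ge R\tau\}$.

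Consider an extended cylinder $\{|s|\le3R\}$ with the metric $\tau^{-2}g_0$. There $v$ is a positive supersolution of an equation with uniformly controlled coefficients, and $v\ge\frac14$ for $R\le s\le2R$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $v\ge c$ for $|s|\le R$. This proves the first part of \eqref{size}.

On $\Sigma_e$, both $v$ and $w_{a_e}+w_{b_e}$ solve the homogeneous equation, and both are comparable to $1$ on $\partial\Sigma_e$. By the maximum principle, $v\asymp w_{a_e}+w_{b_e}\asymp(\tau/d)^{n-2}$. This is the second part.

Finally, let $x\in M$ and rescale $g_0$ by $d(x)^{-2}$. On a ball of fixed small radius about $x$, the metric and the coefficients and right side of the rescaled equation \eqref{pde} have uniformly bounded derivatives. By \eqref{size}, $v\asymp v(x)$ on this ball, and $v(x)\asymp1$ unless $\psi$ vanishes identically on it. Interior Schauder estimates give $d|\n v|+d^2|\n^2v|\le Cv$ at $x$. This implies \eqref{scale}.
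\end{proof}

\begin{lem}\label{gap}
If $1<p<n$, then $\lp(M,\hat g)\ge c\,\tau^{n+2-2p}$.
\end{lem}

\begin{proof}
Let $f\in C^\infty(M)$. Integrals and means refer to $g_0$ unless another measure is shown. The $p$-energy of $f$ on $U\subset M$ in the metric $\hat g$ is
\[
E(U)=\int_U|\n f|^pe^{(n-p)\omega}.
\]
Put $\sigma=\tau^{-2(n-p)}$. Let $D_a\subset\Sigma_0$ be the annulus $\{\tau\le\dist(a,\cdot)\le2\tau\}$, and let $t_a$ be the mean of $f$ on $D_a$. The handles
\[
W_e=\Sigma_e\cup Z_{a_e}\cup Z_{b_e}\cup D_{a_e}\cup D_{b_e}
\]
are pairwise disjoint.

\emph{Step 1: one handle.} We show that there is a number $t_e$ such that, for $a\in\{a_e,b_e\}$,
\begin{equation}\label{handle}
|t_a-t_e|^p\le C\sigma E(W_e),\qquad\int_{W_e}|f-t_e|^p\,dv_{\hat g}\le C\tau^n\sigma E(W_e).
\end{equation}
Put $r_k=2^k\tau$ and choose $J$ with $\frac1{32}<r_J\le\frac1{16}$. Let $U_0$ be the extended cylinder $\{|s|\le2\}$ at $a$, and define the following subsets of $\Sigma_e$:
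\[
U_k=\{r_{k-1}\le\dist(a,\cdot)\le r_{k+1}\}\quad(1\le k\le J),\qquad U_{J+1}=\{d\ge r_J\}.
\]
The two chains belonging to $a_e$ and $b_e$ cover $W_e$ and share their last set. Both $U_k$ and $U_k\cap U_{k+1}$ have volume comparable to $r_k^n$. The $L^p$ Poincar\'e inequality holds on $U_k$ with constant $Cr_k^p$, and $e^\omega\asymp(\tau/r_k)^2$ there. So the mean $f_k$ of $f$ on $U_k$ satisfies
\[
r_k^{-n}\int_{U_k}|f-f_k|^p\le Cr_k^{p-n}\Big(\frac{r_k}\tau\Big)^{2(n-p)}E(U_k)\le C\sigma r_k^{n-p}E(W_e).
\]
Comparing means on the overlaps gives
\[
|f_k-f_{k+1}|\le Cr_k^{(n-p)/p}\big(\sigma E(W_e)\big)^{1/p}.
\]
Since $p<n$, the sum of the numbers $r_k^{(n-p)/p}$ is bounded. With $t_e=f_{J+1}$ we obtain
\[
r_k^{-n}\int_{U_k}|f-t_e|^p\le C\sigma E(W_e),\qquad0\le k\le J+1 .
\]
The case $k=0$ gives the first inequality in \eqref{handle}. The second follows by summation, because $r_k^ne^{n\omega}\asymp2^{-kn}\tau^n$ on $U_k$.

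\emph{Step 2: the base.} Apply a scaled Sobolev extension operator to $f-t_a$ on each $D_a$. This extends $f|_{\Sigma_0}$ to a function $\tilde f\in W^{1,p}(\Sp^n)$ with $\int_{B(a,\tau)}|\n\tilde f|^p\le C\int_{D_a}|\n f|^p$. The balls $B_i=B(x_i,\ell)$ cover $\Sp^n$ with bounded overlap. So the numbers $E_i=\int_{B_i}|\n\tilde f|^p$ satisfy $\sum_iE_i\le CE(M)$.

Let $t_i$ be the mean of $\tilde f$ on $B_i$. The Poincar\'e inequality gives
\begin{equation}\label{cell}
\int_{B_i}|\tilde f-t_i|^p\le C\ell^pE_i .
\end{equation}
If $a\in P\cap B(x_i,\ell/4)$, the H\"older and Sobolev--Poincar\'e inequalities give
\begin{equation}\label{mouth}
|t_a-t_i|^p\le C\tau^{p-n}\|\tilde f-t_i\|^p_{L^{np/(n-p)}(B_i)}\le C\tau^{p-n}E_i\le C\sigma E_i .
\end{equation}

\emph{Step 3: the graph.} For an edge $e=\{i,j\}$, \eqref{handle} and \eqref{mouth} imply
\[
|t_i-t_j|^p+|t_i-t_e|^p\le C\sigma\big(E(W_e)+E_i+E_j\big).
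\]
By \eqref{exp} and the bound on the degrees, there is $\mu\in\RR$ with
\[
\sum_i|t_i-\mu|^p+\sum_e|t_e-\mu|^p\le C\sigma E(M).
\]
The $\hat g$-volume of $W_e$ is at most $C\tau^n\le C\ell^n$. Using \eqref{handle} and \eqref{cell}, we conclude that
\[
\int_M|f-\mu|^p\,dv_{\hat g}\le C(\ell^p+\ell^n\sigma)E(M)\le C\ell^n\sigma E(M).
\]
The last step uses $\tau^2\le\ell$. By \eqref{tau}, $\ell^n\sigma=\theta^{-1}\tau^{2p-n-2}$, which proves the lemma.
\end{proof}

Now take $\kappa=0$. Since $v\asymp1$ on the support of $\psi$, \eqref{Fv} gives $0\le e^{-2\omega}F\le C$. If $\frac n2+1<p<n$, Lemma \ref{gap} shows that $\lp(M,\hat g)\to\infty$ as $\ell\to0$. This interval of exponents is nonempty because $n\ge3$. By Lemma \ref{mono}, the same conclusion holds for all $p\ge n$. Thus \eqref{goal} holds for $n\geq3$.

\subsection{The case $n=2$}
Here $p>2$ and $F=1+|H_0|^2-\Delta\omega$. We double the Clifford torus along a square lattice of catenoidal necks, as Kapouleas and Yang did in \cite{KY}. Our surface need not be minimal, so the necks can be arbitrarily small.

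Near the Clifford torus, the metric of $\Sp^3$ is
\[
(1-\sin2z)\,dx^2+(1+\sin2z)\,dy^2+dz^2,\qquad x,y\in\RR/\sqrt2\pi\mathbb Z .
\]
Divide the $(x,y)$-torus into $k^2$ squares of side $20\ell=\sqrt2\pi/k$. On each square let $r$ be the Euclidean distance to the centre. Fix a smooth cutoff $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\tau\ll\ell$, let $M$ be the union of the two sheets $z=\pm h(r)$, $r\ge\tau$, where
\[
h(r)=\chi(r/\ell)\,\tau\operatorname{arccosh}(r/\tau)+\big(1-\chi(r/\ell)\big)\,\tau\log(2\ell/\tau).
\]
This is a smooth closed connected embedded surface, invariant under the lattice translations. Let $X$ be its inclusion. We first fix $k$ and then take $\tau$ small. The constants $c$, $C$ are independent of both.

On $\{r\ge\ell\}$, both sheets converge smoothly to the minimal Clifford torus as $\tau\to0$. The part $\{r\le\ell\}$ of each cell is the catenoid
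\[
r=\tau\cosh s,\qquad z=\tau s,\qquad|s|\le S=\operatorname{arccosh}(\ell/\tau).
\]
In the flat metric it is minimal, with principal curvatures $\pm\tau/r^2$. The metric of $\Sp^3$ differs from the flat one by $O(|z|)$ and has bounded Christoffel symbols. Hence $|H_0|\le C(1+|z|\tau/r^2)\le C$ on the catenoid. So $|H_0|\le C$ on all of $M$. The part $M_i$ of $M$ over the $i$-th square has area at most $C\ell^2$.

Let $\Omega$ be the union of the lower sheet and the parts $\{r\le7\ell\}$ of the upper sheet. Solve
\[
-\Delta w=1+|H_0|^2\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega .
\]
Then $w$ is positive in the interior and invariant under the lattice. Its flux through each of the $k^2$ boundary circles is therefore $k^{-2}\int_\Omega(1+|H_0|^2)\le C\ell^2$.

Let $D$ be an annulus $\{3\ell\le r\le6\ell\}$ in the upper sheet. Comparison with a harmonic function on $\{6\ell\le r\le7\ell\}$ shows that the flux is at least $c\inf_Dw$. The Harnack inequality now gives
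\[
\sup_Dw\le C\big(\inf_Dw+\ell^2\big)\le C\ell^2 .
\]
By the interior gradient estimate, $|\n w|\le C\ell$ on the part $\{4\ell\le r\le5\ell\}$ of $D$.

Choose a smooth $\eta:M\to[0,1]$ with $\ell|\n\eta|+\ell^2|\n^2\eta|\le C$ as follows. On the lower sheet, $\eta=1$. On the upper sheet, $\eta=1$ for $r\le4\ell$ and $\eta=0$ for $r\ge5\ell$. Put $\omega=-\eta w\le0$. Then $F$ vanishes outside the part $\{r\ge4\ell\}$ of the upper sheet. On that part, $|\omega|+|\Delta\omega|\le C$. Therefore $|e^{-2\omega}F|\le C$ on $M$.

Let $L$ be the part $\{r\ge2\ell\}$ of the lower sheet, which is connected. We claim that
\begin{equation}\label{deep}
\min_Lw\to\infty\qquad\text{as }\tau\to0 .
\end{equation}
Let $\zeta$ equal $1$ on the lower sheet, $1-s/S$ on the upper half of each catenoid, and $0$ elsewhere. Then
\[
\int_L\frac1w\le\int_\Omega\zeta^2\,\frac{-\Delta w}w
=\int_\Omega\Big(\frac{2\zeta\langle\n\zeta,\n w\rangle}w-\frac{\zeta^2|\n w|^2}{w^2}\Big)
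\le\int_\Omega|\n\zeta|^2\le\frac{Ck^2}S .
\]
Since $S\to\infty$, we get $\max_Lw\to\infty$. The Harnack inequality on a fixed neighbourhood of $L$ gives $\max_Lw\le C_k(\min_Lw+1)$, with $C_k$ independent of $\tau$. This proves \eqref{deep}.

For $f\in C^\infty(M)$, let $E(U)=\int_U|\n f|^pe^{(2-p)\omega}$ be its $p$-energy in the metric $\hat g$. As $\omega\le0$ and $p>2$, we have $\int_U|\n f|^p\le E(U)$. The cell $M_i$ is a chain formed by two perforated squares of size $\ell$ and by bands of unit length in $s$. The bands are uniformly bi-Lipschitz to copies of a fixed cylinder scaled by $e^{-j}\ell$, with at most two bands for each $j\ge0$. Morrey's inequality on each piece gives
\[
\osc_{M_i}f\le C\sum_{j\ge0}(e^{-j}\ell)^{1-2/p}E(M_i)^{1/p}\le C\ell^{1-2/p}E(M_i)^{1/p}.
\]
Morrey's inequality on $L$ and \eqref{deep} give, for small $\tau$,
\[
\big(\osc_Lf\big)^p\le C_k\int_L|\n f|^p\le C_k\,e^{-(p-2)\min_Lw}E(M)\le\ell^pE(M).
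\]
Let $\mu$ be a value of $f$ on $L$. Every $M_i$ meets $L$ and has $\hat g$-area at most $C\ell^2$. Hence
\[
\int_M|f-\mu|^p\,dv_{\hat g}\le C\ell^2\sum_i\big(\ell^{p-2}E(M_i)+\ell^pE(M)\big)\le C\ell^pE(M).
\]
Thus $\lp(M,\hat g)\ge c\ell^{-p}$. Since $k$ is arbitrary, \eqref{goal} holds, and Theorem \ref{main} is proved. \qed

\section{Proofs of Theorems \ref{upper} and \ref{order}}

\begin{proof}[Proof of Theorem \ref{upper}]
Map $\HH^N$ conformally onto a hemisphere of $\Sp^N$. By the centring lemma of Hersch \cite{Her} and Li and Yau \cite{LY}, we can compose with a M\"obius transformation so that the resulting immersion $X:M\to\Sp^N\subset\RR^{N+1}$ satisfies $\int_MX=0$. Here all integrals refer to the metric $g$ induced from $\HH^N$. Write the metric induced by $X$ as $e^{2u}g$. By Lemma \ref{conf},
\begin{equation}\label{point}
e^{2u}\le|H|^2-1-\frac2n\Delta u-\frac{n-2}n|\n u|^2 .
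\end{equation}
We integrate this against $e^{(q-2)u}$, as Chen and Li \cite{CL} did for $q=4$ and Chen and Wei \cite{CW} for general $q$:
\[
\int_Me^{qu}\le\int_M(|H|^2-1)e^{(q-2)u}-\frac{n+2-2q}n\int_Me^{(q-2)u}|\n u|^2 .
\]
Since $2\le q\le\frac n2+1$, H\"older's inequality yields
\begin{equation}\label{Lq}
\int_Me^{qu}\le\int_M(|H|^2-1)_+^{q/2}.
\end{equation}

Next we bound $e^u$ pointwise. The image of $\HH^N$ is a cap $\{\langle x,b\rangle+\beta>0\}$, normalized by $|b|^2-\beta^2=1$. Its hyperbolic metric is $(\langle x,b\rangle+\beta)^{-2}$ times the round metric. So $e^u=\langle X,b\rangle+\beta$, and $\beta$ is the mean value of $e^u$. Integrating \eqref{point} gives $\beta^2\le\overline H^2-1$. Therefore
\begin{equation}\label{Linf}
e^u\le\beta+\sqrt{1+\beta^2}\le2\overline H .
\end{equation}

Let $\xi$ be a standard Gaussian vector in $\RR^{N+1}$, and put $f_\xi=\langle X,\xi\rangle$. Since $f_\xi$ has mean zero and $p\ge2$,
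\[
\lp\Big(\frac1{V(M)}\int_Mf_\xi^2\Big)^{p/2}\le\frac{\lp}{V(M)}\min_\mu\int_M|f_\xi-\mu|^p\le\frac1{V(M)}\int_M|\n f_\xi|^p .
\]
Take expectations. As $\mathbb Ef_\xi^2=|X|^2=1$, Jensen's inequality shows that the left side has expectation at least $\lp$. At each point, $|\n f_\xi|$ has the law of $e^u|Z|$, where $Z$ is a standard Gaussian vector in $\RR^n$. From
\[
\mathbb E|Z|^p=(n+p-2)\,\mathbb E|Z|^{p-2}\le(n+p-2)\big(\mathbb E|Z|^p\big)^{1-2/p}
\]
we get $\mathbb E|Z|^p\le(n+p-2)^{p/2}$. Thus
\[
\lp\le\frac{(n+p-2)^{p/2}}{V(M)}\int_Me^{pu}.
\]
Now \eqref{Lq} and \eqref{Linf} give \eqref{new}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
For $p\ge2$, the upper bound follows from Theorem \ref{upper}, since $\overline H\le\sqrt2$. For $p<2$, it follows from the case $p=2$ and Lemma \ref{mono}. Geodesic spheres give the lower bound when $p\le\frac n2+1$.

Let $\frac n2+1<p<n$, and use the construction of Section \ref{high} with $\kappa=1$. By Lemma \ref{factor}, \eqref{scale} holds with $K=K(n)$, and $e^\omega d^2\ge c\tau^2$ on $M$. Put $T=B_1\tau^{-2}$, where $B_1=B_1(n)$ is so large that Lemma \ref{lift} applies and the error $C/B$ in \eqref{liftest} is at most $1$. By \eqref{Fv}, the resulting immersion into $\HH^{n+2}\subset\HH^N$ satisfies
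\[
T^2e^{2\omega}(|H|^2-1)\le F+1=\psi/v .
\]
Since $v\asymp1$ on the support of $\psi$, we have $|H|^2-1\le C_2T^{-2}$ everywhere, with $C_2=C_2(n)$. On the other hand, \eqref{liftest} and Lemma \ref{gap} give
\[
\lp(M,g)\ge cT^{-p}\tau^{n+2-2p}\ge cT^{-(n+2)/2}.
\]
For each small $\varepsilon$, choose $\ell$ so that $C_2T^{-2}=\varepsilon$. Then $\Lambda_p(\varepsilon)\ge c\,\varepsilon^{(n+2)/4}=c\,\varepsilon^{q/2}$. As $\Lambda_p$ is nondecreasing, this bound extends to all $\varepsilon\le1$ with a smaller constant.
\end{proof}

\end{document}
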